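\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\MK}{\mathcal{M}_K}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Lip}{Lip}
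\DeclareMathOperator{\Pol}{Pol}

\title[Nilsequences on number fields]{A short proof of Sarnak's Conjecture for nilsequences on number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sun's theorem that aperiodic multiplicative functions on the ring of integers of a number field are orthogonal to polynomial nilsequences, including its quantitative form and the accompanying theorem of Daboussi type. These results follow from one statement: if a bounded multiplicative function correlates with a nilsequence, then both have a large mean on a common dense progression. The proof of this statement needs no equidistribution theorem, no factorization theorem and no description of orbit closures. It is an induction on the degree, based on K\'atai's criterion, an identity for homogeneous polynomials, and an averaging device of Bogdanov and Viola.
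\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multiplicative functions and nilsequences on number fields}

Sarnak \cite{Sar} conjectured that the M\"obius function is orthogonal to every sequence produced by a topological system of zero entropy. For nilsystems this is a theorem of Green and Tao \cite{GTmob}. Frantzikinakis and Host \cite{FH} proved the same for all bounded aperiodic multiplicative functions, extending results of Daboussi (see \cite{DD}) and K\'atai \cite{Ka} on the circle. Sun carried their theorem over to the Gaussian integers in step two \cite{SunG}, and then to all number fields and all nilmanifolds \cite{Sun}. The purpose of this paper is to give a simpler proof of the last result.

Let $K$ be a number field of degree $D$. We fix an integral basis and use it to identify the ring of integers $\OK$ with $\Z^D$, and $K\otimes\R$ with $\R^D$. Write $\Nm(a):=|N_{K/\Q}(a)|$ and $R_N:=\Z^D\cap[-N,N]^D$. A \emph{progression} is a product of $D$ arithmetic progressions in $\Z$. It is \emph{cubic} if it has the form $a+t\{1,\dots,L\}^D$ with $a\in\Z^D$ and $t,L\in\N_+$.

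\begin{defn}[Multiplicative and aperiodic functions]
Let $\MK$ be the set of $\chi\colon\OK\to\C$ with $|\chi|\le1$ such that $\chi(ab)=\chi(a)\chi(b)$ whenever $\Nm(a)$ and $\Nm(b)$ are coprime. Such a function is \emph{aperiodic} if $\E_{n\in R_N}\one_P(n)\chi(n)\to0$ as $N\to\infty$, uniformly over progressions $P$.
\end{defn}

A \emph{nilmanifold} is a quotient $X=G/\Gamma$ of a connected, simply connected nilpotent Lie group by a discrete cocompact subgroup. It carries the Haar probability measure and a fixed Riemannian metric. A map $g\colon\Z^D\to G$ is a \emph{polynomial sequence of degree at most $w$} if $\log g$ is a polynomial map of degree at most $w$ into the Lie algebra of $G$.\footnote{A sequence of degree at most $w$ in the sense of \cite{Sun} has Mal'cev coordinates that are polynomials of degree at most $w$ \cite[Lemma 6.7]{GT}. By the Baker--Campbell--Hausdorff formula it has degree at most $ws$ in our sense, where $s$ is the step of $G$.} We study the correlation
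\[
\Lambda_N(\chi,\Phi,g,P):=\E_{n\in R_N}\one_P(n)\chi(n)\Phi(g(n)\Gamma).
\]
In the next three theorems $X$ and $w\in\N_+$ are fixed, $\chi$ ranges over $\MK$, $g$ over polynomial sequences of degree at most $w$, and $P$ over progressions. The constants $\delta$ and $N_0$ do not depend on $\chi,\Phi,g,P$.

\begin{thm}[{Sarnak's Conjecture along nilsequences, \cite[Theorems 8.1 and 1.4]{Sun}}]\label{sarnak}\leavevmode
\begin{enumerate}[(i)]
\item For every $\eps>0$ there exist $\delta>0$ and $N_0$ such that if $N\ge N_0$, $\|\Phi\|_{\Lip}\le1$ and $|\Lambda_N(\chi,\Phi,g,P)|\ge\eps$, then $|\E_{n\in R_N}\one_{P'}(n)\chi(n)|\ge\delta$ for some progression $P'$.
\item If $\chi$ is aperiodic and $\Phi\in C(X)$, then $\Lambda_N(\chi,\Phi,g,P)\to0$ as $N\to\infty$, uniformly in $g$ and $P$.
\end{enumerate}
\end{thm}

We say that $g$ is \emph{totally $\delta$-equidistributed on $R_N$} if $|\Lambda_N(1,\Phi,g,P)|\le\delta$ for all $P$ and all $\Phi$ with $\int\Phi=0$ and $\|\Phi\|_{\Lip}\le1$. It is \emph{totally equidistributed} if $\Lambda_N(1,\Phi,g,P)\to0$ for each fixed product $P$ of infinite arithmetic progressions and each $\Phi\in C(X)$ with $\int\Phi=0$.

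\begin{thm}[{Daboussi's Theorem along nilsequences, \cite[Theorems 7.1 and 1.5]{Sun}}]\label{daboussi}\leavevmode
\begin{enumerate}[(i)]
\item For all $\eps,C>0$ there exist $\delta>0$ and $N_0$ such that if $N\ge N_0$, $\int\Phi=0$, $\|\Phi\|_{\Lip}\le1$ and $|\Lambda_N(\chi,\Phi,g(\cdot+y),P)|\ge\eps$ for some $y\in R_{CN}$, then $g$ is not totally $\delta$-equidistributed on $R_N$.
\item If $g$ is totally equidistributed, $\Phi\in C(X)$ and $\int\Phi=0$, then $\Lambda_N(\chi,\Phi,g,P)\to0$ as $N\to\infty$, uniformly in $\chi$ and $P$.
\end{enumerate}
\end{thm}

Theorem \ref{sarnak} already covers all shifts $g(\cdot+y)$, since shifting preserves the degree. In Theorem~\ref{daboussi}(i) some bound on $y$ is necessary, although none is written in \cite{Sun}; see Remark \ref{shift}. We derive both theorems from the following one.

\begin{thm}[Correlation comes from a common progression]\label{main}
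Let $\cF\subseteq C(X)$ be compact and let $\eps>0$. There exist $\delta>0$ and $N_0$ such that if $N\ge N_0$, $\Phi\in\cF$ and $|\Lambda_N(\chi,\Phi,g,P)|\ge\eps$, then some cubic progression $Q\subseteq P\cap R_N$ with $|Q|\ge\delta|R_N|$ satisfies
\begin{equation}\label{goal}
\bigl|\E_{n\in Q}\chi(n)\bigr|\cdot\bigl|\E_{n\in Q}\Phi(g(n)\Gamma)\bigr|\ge\eps/2.
\end{equation}
\end{thm}

Our proof uses compactness and gives no explicit value of $\delta$. The statements in \cite{Sun} do not give one either.

\subsection{Method and organization}

K\'atai's criterion reduces the problem for a nilsequence $u$ to the study of $v(n)=u(pn)\overline{u(qn)}$, where $p$ and $q$ have different norms. The approach of \cite{FH,SunG,Sun} is to compute the mean of $v$. The factorization theorem of Green and Tao \cite{GT} places the orbit of $(g(pn),g(qn))$ near subnilmanifolds of $X\times X$, which must then be understood. For general $K$ this takes up Sections 5--7 of \cite{Sun}. The related estimates over $\Z$ in \cite{GTmob,HW,Mat} also rest on the factorization theorem, while \cite{FFKL} treats a fixed nilsystem through the joinings of its powers.

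We do not compute the mean of $v$. We show that if it is nonzero, then $u$ is an average of nilsequences of lower degree. For a model case, take $K=\Q$, $u(n)=e(\alpha n^k)$ and $m=p^k-q^k>0$. For any shifts $y_j$,
\begin{equation}\label{model}
u(mn+r)\prod_{j=1}^{m^{k-1}}\overline{v(n+y_j)}
\end{equation}
is a polynomial phase of degree at most $k-1$ in $n$. Averaging over the $y_j$ replaces each factor $\overline v$ by its mean, and leaves a nonzero multiple of $u(mn+r)$.

This argument works for every number field and every nilmanifold. In Section \ref{s:nt} we prove K\'atai's criterion and find the multipliers that cancel the top degree in \eqref{model}. In Section \ref{s:nil} we check that such a cancellation lowers the degree of a nilsequence. The averaging is done in Section \ref{s:bias}, and Theorem \ref{main} is proved in Section \ref{s:main}. Apart from standard analysis, these sections use only the unit theorem, the density of principal prime ideals, and Mal'cev's basic facts on lattices.

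Section \ref{s:cons} deduces Theorem \ref{sarnak}, and Theorem \ref{daboussi}(i) for $y=0$, in a few lines. In the rest of Theorem \ref{daboussi}, the equidistribution hypothesis concerns other progressions than the one we find. To pass from one progression to another we quote the equidistribution criterion of \cite{GT}. That step does not involve $\chi$.

\begin{rem}[Sources of the ideas]
K\'atai's criterion is from \cite{Ka} (see also \cite{BSZ}). Its extension to $\OK$ by means of the unit theorem is due to Sun \cite[Section 2]{Sun}. So is the use of norms to separate products of conjugates of $p$ and $q$ \cite[Section 6]{Sun}, which underlies Lemma \ref{identity}.

Recovering a biased polynomial from its derivatives is an idea of Bogdanov and Viola \cite{BV}; see also \cite[Section 3]{GTff}. Approximation of biased phases by phases of lower degree is applied to the M\"obius function over $\mathbb F_p[t]$ in \cite{MR}. The group in Lemma \ref{lower} is a variant of the Leibman group \cite{Lei,GTreg} and of the group $G\times_{G_2}G$ in \cite[Section 7]{GT}. Proposition \ref{dichotomy} is an $L^2$ counterpart of the calculus of nilcharacters of Green, Tao and Ziegler \cite[Appendix E]{GTZ}, where bias is handled by equidistribution theory. Its Hilbert space setting is in the spirit of Szegedy \cite{Sz}.

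What we add is the combination of Lemmas \ref{identity}, \ref{lower} and \ref{remove}, which takes the place of the analysis of orbits in $X\times X$.
\end{rem}

\subsection{Notation}
\begin{itemize}
\item $[L]:=\{1,\dots,L\}$, $e(x):=e^{2\pi ix}$, and $\E$ is the average over a finite set.
\item $|x|$ is the maximum norm on $\R^D$, and $\|\alpha\|_{\mathbb T}$ is the distance from $\alpha$ to $\Z$.
\item $\|\Phi\|_{\Lip}$ is the sum of the supremum norm and the Lipschitz constant.
\item $\Pol_i$ is the space of real homogeneous polynomials of degree $i$ on $\R^D$.
\item For $z\in\C$, we put $z^{[1]}:=z$ and $z^{[-1]}:=\overline z$.
\item All constants may depend on $K$ and its integral basis.
\end{itemize}

\section{Tools from algebraic number theory}\label{s:nt}

Multiplication by $a\in\OK$ is given by an integer matrix on $\R^D$, which is invertible over $\R$ if $a\ne0$. The $D$ embeddings $\sigma\colon K\to\C$ extend to $\R^D$, and they form a basis of the complex-valued linear forms on it.

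\subsection{K\'atai's criterion}

\begin{lem}[A supply of prime elements]\label{primes}
There exist $C_0\ge1$ and $\cP\subseteq\OK$ such that the norms $\Nm(p)$, $p\in\cP$, are distinct rational primes, $\sum_{p\in\cP}1/\Nm(p)=\infty$, and $|x|\le C_0|px|$ for all $p\in\cP$ and $x\in\R^D$.
\end{lem}

\begin{proof}
The principal prime ideals have positive Dirichlet density \cite[VII.13.2]{Neu}, so the reciprocals of their norms have an infinite sum. At most $D$ prime ideals lie over a rational prime $\ell$, and their norms are $\ell$ or at least $\ell^2$. So the sum stays infinite if we keep only ideals of prime norm, and only one for each norm.

By the unit theorem, the logarithmic embedding maps the units onto a full lattice in the trace-zero hyperplane \cite[I.7.3]{Neu}. Hence each remaining ideal has a generator $p$ with $|\sigma(p)|\gg\Nm(p)^{1/D}\ge1$ for all $\sigma$. This gives the last assertion, since $\max_\sigma|\sigma(x)|$ is a norm on $\R^D$.
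\end{proof}

\begin{lem}[K\'atai's criterion in $\OK$]\label{katai}
Let $M\ge1$, and let $\cP'\subseteq\cP$ be finite with $A:=\sum_{p\in\cP'}1/\Nm(p)\ge1$. If $N$ is large in terms of $\cP'$, then for all $\chi\in\MK$ and all $u\colon\Z^D\to\C$ with $|u|\le M\one_{R_{MN}}$,
\[
\Bigl|\frac1{N^D}\sum_n\chi(n)\overline{u(n)}\Bigr|^2\ll_M\frac1A+\sum_{\substack{p,q\in\cP'\\p\ne q}}\Bigl|\frac1{N^D}\sum_nu(pn)\overline{u(qn)}\Bigr|.
\]
\end{lem}

\begin{proof}
Let $\omega(n)$ count the $p\in\cP'$ dividing $n$. By the Chinese remainder theorem, as $N\to\infty$ the events $p\mid n$ on $R_{MN}$ become independent, with probabilities $1/\Nm(p)$. Thus $\E_{n\in R_{MN}}|\omega(n)-A|^2\ll A$, and so
\[
A\sum_n\chi(n)\overline{u(n)}=\sum_{p\in\cP'}\sum_n\chi(pn)\overline{u(pn)}+O_M(A^{1/2}N^D).
\]
We have $\chi(pn)=\chi(p)\chi(n)$ unless $n$ lies in a prime ideal over $\ell=\Nm(p)$. In that case $pn$ lies in one of at most $D$ ideals, each of index at least $\ell^2$. Since $\sum\ell^{-2}<\infty$, replacing $\chi(pn)$ by $\chi(p)\chi(n)$ costs $O_M(N^D)$ in total.

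By Lemma \ref{primes}, only $n\in R_{C_0MN}$ contribute. The Cauchy--Schwarz inequality now gives
\[
\Bigl|\sum_n\chi(n)\sum_{p\in\cP'}\chi(p)\overline{u(pn)}\Bigr|^2\ll_MN^D\sum_{p,q\in\cP'}\Bigl|\sum_nu(pn)\overline{u(qn)}\Bigr|.
\]
For $p=q$ the inner sum is $O_M(N^D/\Nm(p))$, so these terms contribute $O_M(AN^{2D})$. Divide by $A^2N^{2D}$.
\end{proof}

\subsection{An identity for homogeneous polynomials}

\begin{lem}[Cancelling the top degree]\label{identity}
Let $k\ge1$, and let $p,q\in\OK\setminus\{0\}$ with $\Nm(p)\ne\Nm(q)$. There exist $m\in\N_+\subseteq\OK$, elements $b_1,\dots,b_s\in\OK$ and signs $\tau_1,\dots,\tau_s\in\{\pm1\}$ such that
\[
F(m)+\sum_{j=1}^s\tau_j\bigl(F(pb_j)-F(qb_j)\bigr)=0\quad\text{for all }F\in\Pol_k.
\]
\end{lem}

\begin{proof}
For $a\in\OK$, define $T_a$ on $\Pol_k$ by $T_aF(x):=F(ax)$. These operators have rational matrices in the monomial basis, and $T_aT_b=T_{ab}$. The products $\sigma_1(x)\cdots\sigma_k(x)$ of $k$ embeddings span $\Pol_k\otimes\C$. They are eigenvectors of $T_p-T_q$, with eigenvalues
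\[
\sigma_1(p)\cdots\sigma_k(p)-\sigma_1(q)\cdots\sigma_k(q).
\]
In the normal closure $K'$ of $K$, the two terms have absolute norms $\Nm(p)^{k[K':K]}$ and $\Nm(q)^{k[K':K]}$. So they differ, and $T_p-T_q$ is invertible.

By the Cayley--Hamilton theorem, the inverse is a rational polynomial in $T_p-T_q$. It therefore has the form $\sum_jc_jT_{b_j}$ with $c_j\in\Q$ and $b_j\in\OK$. If $m$ is a common denominator of the $c_j$, then
\[
T_m=m^k\,\mathrm{Id}=\sum_jm^kc_j\,(T_{pb_j}-T_{qb_j}),\qquad m^kc_j\in\Z.
\]
Apply this to $F$, evaluate at $1\in\OK$, and repeat each $b_j$ exactly $|m^kc_j|$ times.
\end{proof}

\section{Nilmanifolds}\label{s:nil}

\subsection{Filtrations and nilcharacters}

Let $X=G/\Gamma$ be a nilmanifold and $\fg$ the Lie algebra of $G$. We use the following facts of Mal'cev \cite[Section 5.1]{CG}. The $\Q$-span $\fg_\Q$ of $\log\Gamma$ is a rational form of the Lie algebra $\fg$. Call a subspace \emph{rational} if it is spanned by elements of $\fg_\Q$. If $\fh$ is a rational subalgebra, then $\Gamma\cap\exp\fh$ is discrete and cocompact in $\exp\fh$, with rational form $\fh\cap\fg_\Q$. If $\fh$ is a rational ideal, then the image of $\Gamma$ in $G/\exp\fh$ is discrete and cocompact, with rational form the image of $\fg_\Q$.

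\begin{defn}[Filtrations and adapted sequences]
A \emph{filtration of degree $k\ge0$} on $X$ is a chain of rational subspaces $\fg=\fg_0=\fg_1\supseteq\fg_2\supseteq\cdots$ with $[\fg_i,\fg_l]\subseteq\fg_{i+l}$ and $\fg_{k+1}=0$. We allow $\fg_k=0$. A sequence $g$ is \emph{adapted} if $\log g=\sum_{i=0}^kF_i$, where $F_i$ is a homogeneous polynomial map of degree $i$ with values in $\fg_i$. This formula extends $g$ to $\R^D$.
\end{defn}

If $k=0$, then $X$ is a point. All polynomial sequences of degree at most $w$ are adapted to one filtration: take $\fg_i$, for $i\ge1$, to be the $\lceil i/w\rceil$-th term of the lower central series.

\begin{lem}[Leading terms]\label{leading}
Let $g=\exp\sum_iF_i$ be adapted, and let $a\in K$, $y\in\R^D$ and $c,c'\in G$. Then $h(x):=c\,g(ax+y)\,c'$ is adapted, and the degree $i$ part of $\log h(x)$ is congruent to $F_i(ax)$ modulo $\fg_{i+1}$.
\end{lem}

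\begin{proof}
Let $\mathfrak a_l$ be the space of polynomial maps $\R^D\to\fg$ whose degree $i$ part takes values in $\fg_{i+l}$ for every $i\ge0$. Then $\mathfrak a_0$ is a Lie algebra under the pointwise bracket, and each $\mathfrak a_l$ is an ideal in it. The ideal $\mathfrak a_1$ contains the constants. It also contains $F_i(ax+y)-F_i(ax)$, which has degree less than $i$ and values in $\fg_i$. By the Baker--Campbell--Hausdorff formula, $\log h(x)\equiv\sum_iF_i(ax)$ modulo $\mathfrak a_1$.
\end{proof}

Given a filtration of degree $k\ge1$, we call $\Phi\in C(X)$ a \emph{nilcharacter} if there is a linear form $\xi\colon\fg_k\to\R$ with
\[
\Phi(\exp(Z)x)=e(\xi(Z))\Phi(x)\quad\text{for all }Z\in\fg_k,\ x\in X.
\]
The central subgroup $\exp\fg_k$ acts on $X$ through the torus $\exp\fg_k/(\Gamma\cap\exp\fg_k)$. Convolving with Fej\'er kernels on this torus shows that the nilcharacters span a dense subspace of $C(X)$.

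\subsection{Products of nilcharacters}

\begin{lem}[Lowering the degree]\label{lower}
Let $X$ have a filtration of degree $k\ge1$, and let $\Phi$ be a nilcharacter. Let $a_1,\dots,a_J\in\OK$ and $\tau_1,\dots,\tau_J\in\{\pm1\}$ satisfy
\begin{equation}\label{cancel}
\sum_{j=1}^J\tau_jF(a_j)=0\quad\text{for all }F\in\Pol_k.
\end{equation}
Then there exist a nilmanifold $X'=G'/\Gamma'$ with a filtration of degree $k-1$ and a compact set $\cF'\subseteq C(X')$ with the following property. For every adapted $g$ and all $y_1,\dots,y_J\in\Z^D$, there are $\Psi\in\cF'$ and an adapted $g'\colon\Z^D\to G'$ such that
\[
\prod_{j=1}^J\Phi\bigl(g(a_jn+y_j)\Gamma\bigr)^{[\tau_j]}=\Psi(g'(n)\Gamma')\quad\text{for all }n\in\Z^D.
\]
\end{lem}

\begin{proof}
\textbf{Step 1: the nilmanifold.} For $i\ge1$, put
\[
V_i:=\{(F(a_1),\dots,F(a_J)):F\in\Pol_i\}\subseteq\R^J,\qquad
\fh_i:=\fg_i\otimes V_i+\fg_{i+1}\otimes\R^J\subseteq\fg^J.
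\]
Each $V_i$ is spanned by rational vectors, and $V_iV_l\subseteq V_{i+l}$ for the coordinatewise product. So the $\fh_i$ are rational and decreasing, and $[\fh_i,\fh_l]\subseteq\fh_{i+l}$. Note that $\fh_k=\fg_k\otimes V_k$. Let $H:=\exp\fh_1$ and $G':=H/\exp\fh_k$, and let $\Gamma'$ be the image of $H\cap\Gamma^J$ in $G'$. The images of the $\fh_i$ form a filtration of degree $k-1$ on $X':=G'/\Gamma'$.

\textbf{Step 2: the functions.} Fix a compact set $\Omega\subseteq G$ with $\Omega\Gamma=G$. For $c\in\Omega^J$, define on $H$ the function
\[
\Psi_c(h_1,\dots,h_J):=\prod_{j=1}^J\Phi(c_jh_j\Gamma)^{[\tau_j]}.
\]
It is right invariant under $H\cap\Gamma^J$. For $Z\in\fg_k$ and $v\in V_k$, translation by the central element $\exp(Z\otimes v)$ multiplies it by $e(\xi(Z)\sum_j\tau_jv_j)$, which is $1$ by \eqref{cancel}. Hence $\Psi_c$ descends to $X'$. The map $c\mapsto\Psi_c\in C(X')$ is continuous, so its image $\cF'$ is compact.

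\textbf{Step 3: the sequence.} Write $\log g=\sum_iF_i$, and $g(y_j)=c_j\gamma_j$ with $c_j\in\Omega$ and $\gamma_j\in\Gamma$. Put
\[
h_j(x):=c_j^{-1}g(a_jx+y_j)\gamma_j^{-1},\qquad h:=(h_1,\dots,h_J).
\]
Then $\log h(0)=0$. By Lemma \ref{leading}, the degree $i$ part of $\log h(x)$ is congruent to $(F_i(a_jx))_{j\le J}$ modulo $\fg_{i+1}\otimes\R^J$. For fixed $x$, the map $a\mapsto F_i(ax)$ is a homogeneous polynomial of degree $i$ with values in $\fg_i$, so this vector lies in $\fg_i\otimes V_i$. Thus the degree $i$ part of $\log h$ takes values in $\fh_i$. It follows that $h$ takes values in $H$, and that its image $g'$ in $G'$ is adapted. The product in the statement equals $\Psi_c(g'(n)\Gamma')$.
\end{proof}

\section{Biased nilsequences}\label{s:bias}

\subsection{A Hilbert space of sequences}

Let $N$ range over an infinite subset of $\N_+$, and fix a non-principal ultrafilter $\cU$ on this set. A \emph{family} is a sequence $f=(f_N)$ of functions on $\Z^D$ with $|f_N|\le M\one_{R_{MN}}$ for some $M$ independent of $N$. It is \emph{biased} if $\lim_{\cU}N^{-D}\sum_nf_N(n)\ne0$. We give the families the semi-inner product
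\[
\langle f,f'\rangle:=\lim_{\cU}\frac1{N^D}\sum_nf_N(n)\overline{f'_N(n)}.
\]
Dividing by the null families and completing gives a Hilbert space $\cH$.

A \emph{window} is a sequence $S$ of sets $S_N=C_N\cap W_N$, where $C_N\subseteq[-MN,MN]^D$ is convex and $W_N\subseteq\Z^D$ is a union of cosets of $M\Z^D$, for some $M\in\N_+$ independent of $N$. Convexity and periodicity are preserved by intersections and by preimages under integer affine maps. So if $S,S'$ are windows, $a\in\OK$ and $y_N\in\Z^D$, then
\begin{equation}\label{window}
\{n\in S_N:an+y_N\in S'_N\}\quad\text{is a window.}
\end{equation}

\begin{defn}[Nilfamilies]
A \emph{nilfamily of degree $k$} is a family
\[
u_N(n)=\one_{S_N}(n)\,\Phi_N(g_N(n)\Gamma),
\]
where $S$ is a window, $G/\Gamma$ is a nilmanifold with a filtration of degree $k$ (both independent of $N$), the $g_N$ are adapted, and the $\Phi_N$ lie in a compact subset of $C(G/\Gamma)$. It is \emph{pure} if $k\ge1$ and all $\Phi_N$ equal one nilcharacter. Let $\cH_k\subseteq\cH$ be the closed span of the nilfamilies of degree $k$, and let $\pi_k$ be the orthogonal projection onto it.
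\end{defn}

Clearly $\cH_0\subseteq\cH_1\subseteq\cdots$.

\begin{lem}[Basic properties]\label{basic}\leavevmode
\begin{enumerate}[(i)]
\item $\cH_0$ is the closed span of the indicators of windows. For $k\ge1$, $\cH_k$ is the closed span of the pure nilfamilies of degree $k$.
\item Nilfamilies of degree $k$ are closed under products, and under shifts $u_N\mapsto u_N(\cdot+y_N)$ with $y_N=O(N)$.
\item Let $m\in\N_+$ and let $u$ be a family. If $(u_N(mn+r))_N\in\cH_k$ for every $r\in[m]^D$, then $u\in\cH_k$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Replacing $\Phi_N$ by its uniform limit along $\cU$ does not change the element of $\cH$. If $k=0$ the limit is a constant. If $k\ge1$ it can be approximated uniformly by sums of nilcharacters.

(ii) For products use the product nilmanifold, and for shifts use Lemma \ref{leading}.

(iii) Define $U_rf$ by $(U_rf)_N(mn+r):=f_N(n)$, and by $0$ outside $r+m\Z^D$. Then $U_r$ extends to an isometry of $\cH$ into itself. It maps indicators of windows to indicators of windows. By Lemma \ref{leading} with $a=1/m$ and $y=-r/m$, it also preserves nilfamilies of degree $k$, so $U_r\cH_k\subseteq\cH_k$. Finally $u=\sum_rU_r\bigl(u(m\cdot{}+r)\bigr)$.
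\end{proof}

\subsection{Bias lowers the degree}

\begin{lem}[Removing biased factors]\label{remove}
Let $\cL$ be a closed subspace of $\cH$, let $f$ be a family, let $v^1,\dots,v^s$ be biased families, and let $b_1,\dots,b_s\in\OK$. Suppose that the family
\[
f_N(n)\prod_{j=1}^sv^j_N(b_jn+y_{j,N})
\]
belongs to $\cL$ for all choices of $y_{j,N}\in\Z^D$ with $y_{j,N}=O(N)$. Then $f\in\cL$.
\end{lem}

\begin{proof}
The factors can be removed one at a time, so let $s=1$ and drop the index $j$. Put $\beta_N:=N^{-D}\sum_nv_N(n)$ and $\beta:=\lim_{\cU}\beta_N\ne0$. Since $f_N$ and $v_N$ are supported in $R_{O(N)}$, there is a constant $M$ such that
\[
\beta_Nf_N(n)=\frac1{N^D}\sum_{y\in R_{MN}}f_N(n)v_N(bn+y)\quad\text{for all }n\in\Z^D.
\]
Let $z$ be any family. Choose $y_N\in R_{MN}$ so that $f'_N(n):=f_N(n)v_N(bn+y_N)$ maximizes $|\sum_nf'_N(n)\overline{z_N(n)}|$. Then $f'\in\cL$, and $\|f'\|\le C$ with $C$ independent of $z$. If $\pi$ is the projection onto $\cL$, we obtain
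\[
|\beta|\,|\langle f,z\rangle|\le(2M)^D|\langle f',z\rangle|\le(2M)^DC\,\|\pi z\|.
\]
By continuity, the inequality between the outer terms holds for all $z\in\cH$. Taking $z=f-\pi f$ gives $f=\pi f$.
\end{proof}

The next proposition is the central step of the proof.

\begin{prop}[Two ways to lose a degree]\label{dichotomy}
Let $u$ be a pure nilfamily of degree $k\ge1$. Then $u\in\cH_{k-1}$ in each of the following cases:
\begin{enumerate}[(i)]
\item $u$ is not orthogonal to $\cH_{k-1}$;
\item $v_N(n):=u_N(pn)\overline{u_N(qn)}$ is biased for some $p,q\in\OK\setminus\{0\}$ with $\Nm(p)\ne\Nm(q)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) There is a nilfamily $z$ of degree $k-1$ such that $\overline uz$ is biased. Let $y_N=O(N)$. By \eqref{window} and Lemma \ref{lower}, applied with $a_1=a_2=1$ and opposite signs, $u_N(n)\overline{u_N(n+y_N)}$ is a nilfamily of degree $k-1$. By Lemma \ref{basic}(ii), so is $u_N(n)\cdot(\overline uz)_N(n+y_N)$. Lemma \ref{remove} gives $u\in\cH_{k-1}$.

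(ii) Take $m,b_j,\tau_j$ from Lemma \ref{identity} and fix $r\in[m]^D$. For $y_{j,N}=O(N)$, consider
\[
u_N(mn+r)\prod_{j=1}^sv_N(b_jn+y_{j,N})^{[\tau_j]}.
\]
Expand each $v_N$. By \eqref{window}, the indicators multiply to the indicator of a window. The other factors form a product as in Lemma \ref{lower}, with multipliers $m,pb_j,qb_j$ and signs $1,\tau_j,-\tau_j$. Condition \eqref{cancel} is exactly Lemma \ref{identity}. So the displayed family is a nilfamily of degree $k-1$.

Both $v$ and $\overline v$ are biased, so Lemma \ref{remove} gives $(u_N(mn+r))_N\in\cH_{k-1}$. As $r$ was arbitrary, Lemma~\ref{basic}(iii) gives $u\in\cH_{k-1}$.
\end{proof}

\section{Correlation of multiplicative functions with nilsequences}\label{s:main}

\subsection{Descent to degree zero}

\begin{prop}[Projections of multiplicative functions]\label{descent}
Let $S$ be a window, let $\chi_N\in\MK$, and put $f_N:=\one_{S_N}\chi_N$. Then $\pi_kf=\pi_0f$ for all $k$.
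\end{prop}

\begin{proof}
Let $k\ge1$. By Lemma \ref{basic}(i), we get $\pi_kf=\pi_{k-1}f$ once we show that $f-\pi_{k-1}f$ is orthogonal to every pure nilfamily $u$ of degree $k$. This is clear if $u\in\cH_{k-1}$. Otherwise $u\perp\cH_{k-1}$ by Proposition~\ref{dichotomy}(i), and we must show that $\langle f,u\rangle=0$.

The family $u':=\one_Su$ is pure, and $\langle f,u\rangle=\langle f,u'\rangle$. Multiplication by $\one_S$ preserves nilfamilies of degree $k-1$, so $u'\perp\cH_{k-1}$. We may assume that $\|u'\|\ne0$, and then $u'\notin\cH_{k-1}$. By Proposition~\ref{dichotomy}(ii), $u'_N(pn)\overline{u'_N(qn)}$ is not biased for any distinct $p,q\in\cP$. Taking the limit along $\cU$ in Lemma \ref{katai}, we obtain $|\langle f,u'\rangle|^2\ll1/A$, with a constant independent of $\cP'$. By Lemma \ref{primes}, $A$ can be arbitrarily large.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\leavevmode

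\textbf{Step 1: passing to the limit.} Suppose that the theorem fails. Then there are $N_1<N_2<\cdots$ and, for each $N=N_i$, data $\chi_N,\Phi_N,g_N,P_N$ with $|\Lambda_N(\chi_N,\Phi_N,g_N,P_N)|\ge\eps$ for which the conclusion fails with $\delta=1/i$. We build $\cH$ on the set $\{N_i\}$.

The progression $S_N:=P_N\cap R_N$ has $\gg N^D$ elements, because $\cF$ is bounded. So each of its $D$ factors has $\gg N$ terms and hence a bounded step. Thus $S$ is a window. Put
\[
f_N:=\one_{S_N}\chi_N,\qquad u_N(n):=\one_{S_N}(n)\overline{\Phi_N(g_N(n)\Gamma)}.
\]
All $g_N$ are adapted to one filtration, so $u\in\cH_k$ for some $k$. By Proposition \ref{descent},
\begin{equation}\label{large}
|\langle\pi_0f,u\rangle|=|\langle\pi_kf,u\rangle|=|\langle f,u\rangle|\ge2^D\eps.
\end{equation}

\textbf{Step 2: describing $\pi_0$.} For $t\in\N_+$, let $L:=\lceil N/t^2\rceil$. Split $\Z^D$ into the cubes $tLx+[tL]^D$, $x\in\Z^D$, and split each cube into residue classes modulo $t$. The resulting \emph{atoms} are cubic progressions with $L^D$ elements. Averaging over atoms defines an orthogonal projection $E_t$ on $\cH$. It maps each family to a finite sum of nilfamilies of degree $0$, so its range lies in $\cH_0$.

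Let $S'_N=C_N\cap W_N$ be a window with constant $M$, and suppose that $M$ divides $t$. An atom that meets both $S'_N$ and its complement lies within distance $tL$ of the boundary of $C_N$. Since $C_N$ is convex, for large $N$ such atoms contain
\begin{equation}\label{boundary}
O_M(tLN^{D-1})=O_M(N^D/t)
\end{equation}
points in total. Hence $E_t\one_{S'}\to\one_{S'}$ as $t\to\infty$ through the factorials. Since $E_t=E_t\pi_0$, Lemma \ref{basic}(i) shows that $E_tf\to\pi_0f$ along the same sequence.

\textbf{Step 3: choosing an atom.} Summing over the atoms $Q$, we have
\[
\langle E_tf,u\rangle=\lim_{\cU}\frac1{N^D}\sum_Q|Q|\cdot\E_{n\in Q}f_N(n)\cdot\E_{n\in Q}\overline{u_N(n)}.
\]
By \eqref{boundary}, the atoms not contained in $S_N$ contribute $O(1/t)$. By \eqref{large} and Step 2, we can fix $t$ so that the atoms contained in $S_N$ contribute at least $\frac34\cdot2^D\eps$ in absolute value. These atoms have at most $|R_N|=(2^D+o(1))N^D$ points in total. So for infinitely many $N=N_i$, one of them satisfies \eqref{goal}. It has $L^D\ge(3t^2)^{-D}|R_N|$ elements, which is a contradiction once $i\ge(3t^2)^D$.\qed

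\section{Consequences of Theorem \ref{main}}\label{s:cons}

\subsection{Proof of Theorem \ref{sarnak}}

For (i), take $\cF=\{\Phi:\|\Phi\|_{\Lip}\le1\}$, which is compact by the Arzel\`a--Ascoli theorem. Both factors in \eqref{goal} are then at most $1$, so
\begin{equation}\label{both}
\bigl|\E_{n\in R_N}\one_Q(n)\chi(n)\bigr|\ge\delta\eps/2
\quad\text{and}\quad
\bigl|\E_{n\in R_N}\one_Q(n)\Phi(g(n)\Gamma)\bigr|\ge\delta\eps/2.
\end{equation}
The first inequality proves (i). For (ii), scale $\Phi$ so that $|\Phi|\le1$ and take $\cF=\{\Phi\}$. If $\chi$ is aperiodic, then for large $N$ no $Q$ satisfies the first inequality in \eqref{both}. Hence $|\Lambda_N(\chi,\Phi,g,P)|<\eps$ for all $g$ and $P$.\qed

\subsection{Proof of Theorem \ref{daboussi}}

For $y=0$, part (i) is the second inequality in \eqref{both}. For the other assertions we move the progression $Q$ by means of the following result. A \emph{horizontal character} is a continuous homomorphism $\eta\colon G\to\R/\Z$ vanishing on $\Gamma$. If $\eta\ne0$, then $e\circ\eta$ defines a smooth function on $X$ with integral $0$.

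\begin{thm}[{Green--Tao criterion, \cite[Theorem 8.6]{GT} with equal sides; see \cite[Section 3]{GTerr}}]\label{criterion}
Let $X$ be a nilmanifold with a filtration of degree $k$, and let $\eps>0$. There exist a finite set $\Xi$ of nonzero horizontal characters and $C_1>0$ with the following property. Suppose that $g$ is adapted,\footnote{Adapted sequences are polynomial in the sense of \cite{GT}. Indeed, as in the proof of Lemma \ref{leading}, the operation $g\mapsto g(\cdot+y)g^{-1}$ maps $\exp\mathfrak a_l$ into $\exp\mathfrak a_{l+1}$, and the elements of $\mathfrak a_l$ take values in $\fg_l$.} and that $|\E_{x\in[L]^D}\Phi(g(x)\Gamma)|\ge\eps$ for some $\Phi$ with $\int\Phi=0$ and $\|\Phi\|_{\Lip}\le1$. Then for some $\eta\in\Xi$,
\[
\eta(g(x))=\sum_{j_1+\dots+j_D\le k}\alpha_j\binom{x_1}{j_1}\cdots\binom{x_D}{j_D},
\quad\text{where }\|\alpha_j\|_{\mathbb T}\le C_1L^{-(j_1+\dots+j_D)}\text{ for }j\ne0.
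\]
\end{thm}

Assume the hypothesis of (i). Theorem \ref{main}, applied to $g(\cdot+y)$, gives a progression $a+t[L]^D\subseteq y+R_N$ on which the mean of $\Phi(g(n)\Gamma)$ has modulus at least $\eps/2$. Here $L\gg N$, so $t=O(1)$ and $a=O(N)$. Apply Theorem \ref{criterion} to $x\mapsto g(a+tx)$ and take a first difference in $x_i$. For $x=O(N)$, the coefficient of $\alpha_j$ becomes an integer of size $O(N^{j_1+\dots+j_D-1})$. Therefore
\begin{equation}\label{slow}
\|\eta(g(n+t\mathbf e_i))-\eta(g(n))\|_{\mathbb T}\ll1/N\quad\text{for all }n\in R_N\cap(a+t\Z^D),\ 1\le i\le D,
\end{equation}
where $\mathbf e_1,\dots,\mathbf e_D$ is the standard basis. For a small constant $c>0$, it follows that $e(\eta(g(n)))$ stays within $1/2$ of a number of modulus $1$ on the progression $R_{cN}\cap(a+t\Z^D)$, which has $\gg N^D$ elements. Since $\Xi$ is finite, this proves (i).

For (ii), by approximation and scaling we may assume that $\|\Phi\|_{\Lip}\le1$. If the conclusion fails, then \eqref{slow} holds for infinitely many $N$ with the same $\eta$, the same $t$ and the same class of $a$ modulo $t$. Letting $N\to\infty$, we see that $\eta\circ g$ is constant on $a+t\Z^D$. The function $e\circ\eta$ then shows that $g$ is not totally equidistributed.\qed

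\begin{rem}[The size of the shift]\label{shift}
Theorem 7.1 of \cite{Sun} is stated for an arbitrary shift, and in that form it fails. Take $K=\Q$, $X=\R/\Z$, $\chi=1$, and
\[
y=\lfloor50\sqrt2N^2\rfloor,\qquad g(n)=\frac{(n-y)^2}{100N^2}.
\]
Then $e(g(n+y))$ has real part at least $1/2$ on $R_N$. But $g(n)=g(0)-\sqrt2\,n+n^2/(100N^2)+O(1/N)$ on $R_N$. This is an irrational rotation plus a slowly varying term, so $g$ is totally $o(1)$-equidistributed on $R_N$. The shifts needed for the structure theorem in \cite[Section 9]{Sun} are $O(N)$. For an arbitrary shift, \eqref{both} shows that $g(\cdot+y)$ is not totally $\delta$-equidistributed on $R_N$, with $\delta$ independent of $y$.
\end{rem}

\end{document}
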